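\documentclass[openany]{amsbook}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{MAIN THEOREM}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\oV}{\overline{V}}
\newcommand{\br}{\bar r}

\begin{document}
\frontmatter
\title{A Short Proof of the Classification of Cubic Rank One Groups}
\author{Claude}
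\date{Autonomous unpublished manuscript}
\subjclass[2010]{20E42, 17C50, 20G15}
\keywords{Rank one groups, Moufang sets, cubic action, quadratic Jordan algebras, pseudo-quadratic forms, Freudenthal triple systems}

\begin{abstract}
Let $G=\langle A,B\rangle$ be a rank one group with a cubic module. Gr\"uninger showed that $G$ belongs to a quadratic Jordan division algebra if its quadratic kernel is trivial, to a pseudo-quadratic form of Witt index $1$ if the kernel is of hermitian type, and to a Freudenthal triple system if the kernel is of commutative type and the characteristic is not $2$ or $3$. We deduce all three theorems from the Gauss decomposition of a $3\times3$ block matrix. The first theorem is obtained for every abelian $A$, and in the second we get complete reducibility without exceptions in characteristic $2$.
\end{abstract}
\maketitle
\tableofcontents
\mainmatter

\chapter{Introduction}

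The groups studied here were singled out by Timmesfeld, see \cite{T1}.

\begin{definition}
Let $A\ne B$ be non-trivial nilpotent subgroups which generate a group $G$. We call $G$ a \emph{rank one group with unipotent subgroups $A$ and $B$} if each $a\in A^*$ admits an element $\bb(a)\in B^*$ with $B^a=A^{\bb(a)}$.
\end{definition}

The conjugates of $A$ form a Moufang set with little projective group $G/Z(G)$. No classification of these groups is known, but a module on which $A$ acts with small length restricts $G$ severely. Timmesfeld \cite{T2} proved that a quadratic module leads to a special quadratic Jordan division algebra. He met the next case in his work on quadratic pairs \cite{T3}.

\begin{definition}
A $\ZZ G$-module $V$ is \emph{cubic} if $[V,A,A,A]=0$, while $[V,A,A]$ and $[V,G,G,G]$ are non-zero. It is in \emph{standard form} if $[V,G]=V$ and $C_V(G)=0$.
\end{definition}

Every cubic module $V$ has a canonical section $\oV$ in standard form, and $\oV=V$ if $V$ is itself in standard form (Lemma \ref{section}). Put
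\[A_0=C_A([V,A])\cap C_A(V/C_V(A))\]
and define $B_0\le B$ in the same way. The group $G_0=\langle A_0,B_0\rangle$ is the \emph{quadratic kernel}. If $A_0\neq1$, it is a rank one group whose Moufang set comes from a special quadratic Jordan division algebra $J$ (Chapter \ref{kernel}). We call $J$ \emph{commutative} if it is isomorphic to a Jordan subalgebra of a commutative field.

We give a new proof of the three main theorems of Gr\"uninger's memoir \cite{G1}, in the following form. In each of them $G$ is a rank one group and $V$ is a cubic module for $G$.

\begin{maintheorem}
Suppose that $A$ is abelian, which is the case if $A_0=1$. Then the Moufang set of $G$ is $\MM(J)$ for some quadratic Jordan division algebra $J$. In particular $G/Z(G)\cong\PSL_2(J)$.
\end{maintheorem}

\begin{maintheorem}
Suppose that $A_0\ne1$ and that $J$ is not commutative. Then there are an involutory set $(K,J,*)$, in which $J$ generates the skew field $K$ as a ring, and a pseudo-quadratic form $\pi:M\to K/J$ of Witt index $1$ with the following properties: $G$ acts on $M$ as $\SU(\pi)$, the kernel of this action is central, and $\oV$ is a direct sum of copies of $M$.

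In particular, if $V$ is faithful and in standard form, then $G\cong\SU(\pi)$ and $V$ is a direct sum of copies of $M$.
\end{maintheorem}

\begin{maintheorem}
Suppose that $A_0\neq1$ and that $J$ is commutative of characteristic different from $2$ and $3$. Then $J$ is a field, and the Moufang set of $G$ is $\MM(\F)$ for an anisotropic Freudenthal triple system $\F$ over $J$.
\end{maintheorem}

A Jordan division algebra is determined up to isotopy by its Moufang set \cite{DW}, so the third theorem applies when $G_0$ is the rank one group $\SL_2(k)$ for a field $k$ of characteristic not $2$ or $3$. Faithfulness and standard form are standing assumptions in \cite{G1}, made in Chapters 3 and 5. Without standard form the central kernel in the second theorem can be non-trivial, see Remark \ref{example}.

Two of our statements go beyond those of \cite{G1} (all comparisons are with its arXiv version). The first theorem is proved there for $A_0=1$ and conjectured for abelian $A$. In the second, complete reducibility is proved there with exceptions for quaternion and biquaternion algebras of characteristic $2$.

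The proof in \cite{G1} works with identities for Moufang sets. It relies on theorems of Timmesfeld \cite{T2}, Segev \cite{S}, Segev and Weiss \cite{SW} and De Medts and Segev \cite{DS}, on Herstein's theory of rings with involution and on McCrimmon's $Z$-algebra theorem. We need none of these. Instead we write $a\in A$ as a block matrix with entries $p,q,r$ and read off $\bb(a)$ and $\mu(a)$ from its Gauss decomposition. The decisive fact is that $r$ is invertible whenever $a\neq1$. It shows in a few lines that $G$ is special if $A$ is abelian, and that the ring generated by a non-commutative $J$ is a skew field. The one outside result that the proofs use is Theorem \ref{weak}, on the axioms for Jordan algebras. It matters only for the first theorem in characteristics $2$ and $3$, where \cite{G1} needs it too.

Several ingredients are not new. The decomposition in Lemma \ref{grading} and the maps $\varrho$ and $f$ are adapted from \cite[Chapter 5]{G1}, and they extend Timmesfeld's $2\times2$ matrices. The central role of the identity in Proposition \ref{key} was recognised in \cite{DS}. That $\mu(a)^2$ is central in the special abelian case is known, see \cite{DW}. Lemma \ref{conductor} is an argument of Cartan--Brauer--Hua type, as is its counterpart in \cite[Chapter 9]{G1}. Our triple product has the same shape as the one that Boelaert and De Medts \cite{BDM} attach to a quadrangular algebra.

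Chapter 2 collects definitions, and Chapter 3 contains the matrix calculation. The first theorem is proved in Chapter 4. Chapter 5 sets up coordinates for a non-trivial kernel, and Chapters 6 and 7 use them to prove the other two theorems.

\subsection*{Notation}
\begin{itemize}
\item $G^*$ and $J^\#$ are the sets of non-trivial elements of a multiplicative and of an additive group.
\item Groups and module maps act on the right, with $[v,g]=vg-v$ and $a^g=g^{-1}ag$. Only the Jordan operators $Q$ and $U$ are written on the left.
\item If $Q$ is a map between abelian groups, then $Q_{a,c}=Q_{a+c}-Q_a-Q_c$.
\end{itemize}

\chapter{Preliminaries}

\section{Rank one groups and Moufang sets}
Let $G=\langle A,B\rangle$ be a rank one group. For $a\in A^*$ the element
\[\mu(a)=\bb(a^{-1})\,a\,\bb(a)^{-1}\]
interchanges $A$ and $B$, directly from the definition. Hence everything we prove also holds with $A$ and $B$ exchanged. Since $A\ne B$, we have $N_A(B)=1$, and so $N_B(A)=1$. Therefore $\bb(a)$ is unique, $\mu(a^{-1})=\mu(a)^{-1}$, and $\mu(a^g)=\mu(a)^g$ whenever $g$ normalises the set $\{A,B\}$. Also $G=\langle a,B\rangle$, because $A=B^{a\bb(a)^{-1}}$.

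The set $\Omega=\{A\}\cup\{B^a\mid a\in A\}=\{B\}\cup\{A^b\mid b\in B\}$ is the conjugacy class of $A$. If $g$ acts trivially on $\Omega$, then $[A,g]\le N_A(B)=1$, and likewise $[B,g]=1$. So the kernel of the action on $\Omega$ is $Z(G)$.

Let $\mu\in G$ interchange $A$ and $B$. Identify $B^a\in\Omega$ with $a$, and $A\in\Omega$ with $\infty$. Then $A$ acts by translations, and $\mu$ acts on $A^*$ as
\[\tau:a\mapsto\bb(a)^\mu .\]
In the notation of \cite{DW}, the Moufang set of $G$ is $\MM(A,\tau)$. Its little projective group $G/Z(G)$ is generated by the translations and their conjugates under $\tau$. To identify the Moufang set it is thus enough to determine the group $A$ and the map $\tau$.

\section{Quadratic Jordan algebras}
Let $J$ be a vector space with a base point $1\neq0$, and let $U:J\to\End(J)$ be a quadratic map. Then $J$ is a \emph{quadratic Jordan algebra} if
\begin{equation}\label{QJ}
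U_1=\mathrm{id},\qquad U_aU_{b,c}\,a=U_{a,U_ac}\,b,\qquad U_{U_ab}=U_aU_bU_a
\end{equation}
hold in all scalar extensions. It is a \emph{division algebra} if $U_a$ is invertible for all $a\ne0$. In that case one puts $a^{-1}=U_a^{-1}a$ and $\MM(J)=\MM(J,a\mapsto-a^{-1})$. The little projective group of $\MM(J)$ is $\PSL_2(J)$.

\begin{theorem}[{\cite[Main Theorem]{G2}}]\label{weak}
If \eqref{QJ} holds in $J$ itself and $U_a$ is invertible for all $a\neq0$, then \eqref{QJ} holds in all scalar extensions.
\end{theorem}

Over a field with at least four elements this is automatic.

Let $J$ be an additive subgroup of a non-zero ring. Suppose that $J$ contains $1$, is closed under $U_ab=aba$, and contains an inverse for each of its non-zero elements. Then $J$ is a \emph{special} quadratic Jordan division algebra over a prime field. A unital Jordan homomorphism from $J$ to a field is injective, as it maps $J^\#$ to units. Passing to a residue field, we see that $J$ is commutative as soon as it has a unital Jordan homomorphism to a non-zero commutative ring.

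\section{Involutory sets and pseudo-quadratic forms}
Let $K$ be a skew field with involution $*$, and let $J$ be an additive group of symmetric elements. Then $(K,J,*)$ is an \emph{involutory set} if $1\in J$, $\lambda+\lambda^*\in J$ and $\lambda^*J\lambda\subseteq J$ for all $\lambda\in K$. Let $f$ be a skew-hermitian form on a right $K$-space $X$. A map $\pi_0:X\to K/J$ is a \emph{pseudo-quadratic form} if
\[\pi_0(x\lambda)=\lambda^*\pi_0(x)\lambda,\qquad \pi_0(x+y)=\pi_0(x)+\pi_0(y)+f(x,y).\]
If $\pi_0$ is anisotropic, then $\pi(\xi,x,\eta)=\eta^*\xi+\pi_0(x)$ is a pseudo-quadratic form of Witt index $1$ on $M=K\oplus X\oplus K$. For $v\in X$ and $t\in\pi_0(v)$ we have the isometries
\begin{align*}
\alpha_{(v,t)}&:(\xi,x,\eta)\mapsto(\xi-f(v,x)+t^*\eta,\ x+v\eta,\ \eta),\\
\nu&:(\xi,x,\eta)\mapsto(-\eta,\ x,\ \xi).
\end{align*}
As in \cite{G1}, $\SU(\pi)$ denotes the group generated by all $\alpha_{(v,t)}$ and $\alpha_{(v,t)}^\nu$.

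\section{Freudenthal triple systems}
Let $k$ be a field of characteristic not $2$ or $3$. A \emph{Freudenthal triple system} is a $k$-space $\F$, of any dimension, with an alternating bilinear form $\langle\cdot,\cdot\rangle$ and a symmetric trilinear product $\{\cdot,\cdot,\cdot\}$. One requires that $\langle w,\{x,y,z\}\rangle$ is symmetric and that
\begin{equation}\label{FTS}
\{x,\{x,x,x\},y\}=\langle y,x\rangle\{x,x,x\}+\langle y,\{x,x,x\}\rangle x .
\end{equation}
The system is \emph{anisotropic} if $N(x)=\langle x,\{x,x,x\}\rangle$ is non-zero for all $x\neq0$. Its Moufang set is $\MM(\F)=\MM(\F\times k,\tau)$, where
\begin{equation}\label{FTSgroup}
\begin{split}
(x,t)(y,u)&=(x+y,\ t+u+\langle x,y\rangle),\\
(x,t)\tau&=\left(\frac{2\{x,x,x\}+12tx}{12t^2-N(x)},\ \frac{12t}{N(x)-12t^2}\right);
\end{split}
\end{equation}
see \cite{BDMS} and \cite[Chapter 2]{G1}.

\chapter{On the structure of a cubic module}

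Let $V$ be a cubic module, and let $I$ and $I_A$ be the augmentation ideals of $\ZZ G$ and $\ZZ A$. Since $VI_A^3=0$, the map
\[F:A\times A\to\End(V),\qquad F(a,c)=(a-1)(c-1)\]
is a homomorphism in each variable. By definition, $A_0$ consists of the elements $a$ with $F(a,A)=F(A,a)=0$. Hence
\begin{equation}\label{derived}
A'\le A_0\ne A .
\end{equation}

\begin{lemma}\label{section}
The module $\oV=VI^3/\{v\in VI^3\mid vI^3=0\}$ is non-zero and in standard form.
\end{lemma}
\begin{proof}
The map $g\mapsto g-1$ is a homomorphism from $G$ to the abelian group $I/I^2$, and $B$ is conjugate to $A$. So $I=I_A+I^2$, and $vI^3=vI^4$ for all $v\in V$. This gives $[\oV,G]=\oV$ and $C_{\oV}(G)=0$. It also gives $VI^6=VI^3\neq0$, so $\oV\ne0$.
\end{proof}

\begin{definition}
A $G$-module $V=V_-\oplus V_0\oplus V_+$ with $V_+\ne0$ is \emph{graded} if
\[[V_-,A]\le V_0+V_+,\qquad[V_0,A]\le V_+,\qquad[V_+,A]=0,\]
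and if every element which interchanges $A$ and $B$ interchanges $V_-$ and $V_+$ and normalises $V_0$. We allow $V_0=0$.
\end{definition}

\begin{lemma}\label{grading}
Let $V\neq0$ be a module in standard form with $[V,A,A,A]=0$.
\begin{enumerate}
\item $V$ has a graded submodule.
\item Suppose that $[V,e,A]=[V,A,e]=0$ for some $e\in A^*$. Then $V$ is graded, with $V_+=C_V(A)$ and $V_0+V_+=[V,A]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $V_+=C_V(A)\ne0$ and $V_-=C_V(B)$.

(a) Let $Z_A=\{v\mid[v,A]\le V_+\}$, which contains $[V,A]+V_+$. Define $Z_B$ likewise, and let $V_0=Z_A\cap Z_B$. For $v\in V_-$ and $a\in A^*$ we have $v\mu(a)\in V_+$ and $va=v\mu(a)\bb(a)$. Thus
\begin{equation}\label{vmu}
[v,a]-v\mu(a)=[v\mu(a),\bb(a)]-v\in Z_A\cap Z_B=V_0 .
\end{equation}
So $V_-+V_0+V_+$ is invariant under $A$, and by symmetry under $B$. Put $U_-=V_-\cap Z_A$ and $U_+=V_+\cap Z_B$. If these conjugate subgroups are zero, the sum is direct and we are done. Otherwise \eqref{vmu} shows that $[U_-,A]\le U_+$, and $U_-\oplus0\oplus U_+$ is a graded submodule.

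(b) From $G=\langle e,B\rangle$ we get $V=[V,e]+[V,B]$ and $C_V(e)\cap V_-=0$. The second equation gives $[V,A]\cap V_-=0$, and so $[V,B]\cap V_+=0$. As $[V,e]\le V_+$, it follows that $V=[V,B]\oplus V_+$ and $V_+=[V,e]\le[V,A]$. By symmetry $V=V_-\oplus[V,A]$. Now take $V_0=[V,A]\cap[V,B]$.
\end{proof}

On a graded module $V_-\oplus V_0\oplus V_+$ the elements $a\in A$ and $b\in B$ act as
\[a=\begin{pmatrix}1&p_a&r_a\\0&1&q_a\\0&0&1\end{pmatrix},\qquad
b=\begin{pmatrix}1&0&0\\q_b&1&0\\r_b&p_b&1\end{pmatrix}.\]
We write $a=(p_a,q_a,r_a)$ and $\br_a=r_{a^{-1}}$, and similarly for $b$. In both groups $p$ and $q$ are additive, and
\begin{equation}\label{product}
r_{xy}=r_x+r_y+p_xq_y,\qquad r_x+\br_x=p_xq_x .
\end{equation}

\begin{prop}\label{gauss}
Let $V$ be graded, and let $a=(p,q,r)\in A^*$. Then $r$ and $\br=\br_a$ are invertible. With $m=m_a=1-qr^{-1}p$ we have
\begin{equation}\label{bmu}
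\bb(a)=(r^{-1}p,\ q\br^{-1},\ r^{-1}),\qquad
\mu(a)=\begin{pmatrix}0&0&r\\0&m&0\\\br^{-1}&0&0\end{pmatrix}.
\end{equation}
Consequently, for $b\in B$,
\begin{equation}\label{conj}
b^{\mu(a)}=(\br p_bm,\ m^{-1}q_br,\ \br r_br).
\end{equation}
Moreover $A$ acts faithfully on $V$, and $C_G(V)\le Z(G)$.
\end{prop}
\begin{proof}
Write $a=c\,\mu(a)\,b$ with $b=\bb(a)$ and $c=\bb(a^{-1})^{-1}$. Let $\mu(a)$ induce $\omega:V_-\to V_+$ and $m:V_0\to V_0$. The first two rows of this equation read
\[\begin{pmatrix}1&p&r\\0&1&q\end{pmatrix}=
\begin{pmatrix}\omega r_b&\omega p_b&\omega\\ \ast&m+q_c\omega p_b&q_c\omega\end{pmatrix}.\]
So $r=\omega$ is invertible, $r_b=r^{-1}$, $p_b=r^{-1}p$, $q_c=qr^{-1}$ and $m=1-qr^{-1}p$. Replace $a$ by $a^{-1}=(-p,-q,\br)$. This replaces $c$ by $b^{-1}$ and $\mu(a)$ by its inverse, and so yields $q_b$ and the last entry of $\mu(a)$.

Since $r\neq0$, the group $A$ is faithful. It does not centralise $V_-$, so its image differs from that of $B$, and hence from that of every $B^a$. Thus the normal subgroup $C_G(V)$ normalises $A$, and acts trivially on $\Omega$.
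\end{proof}

\chapter{Cubic rank one groups with abelian unipotent subgroups}

In this chapter $A$ is abelian. By \eqref{derived} this includes the case $A_0=1$. By Lemmas \ref{section} and \ref{grading}(a) there is a graded module, and we now denote it by $V$.

\begin{lemma}\label{special}
$G$ is special, that is, $\bb(a^{-1})=\bb(a)^{-1}$ for all $a\in A^*$.
\end{lemma}
\begin{proof}
Let $a=(p,q,r)$, $b=\bb(a)$, $c=\bb(a^{-1})$ and $u=r^{-1}\br$. By \eqref{product} and \eqref{bmu},
\[r_{bc}=r^{-1}+\br^{-1}-r^{-1}(r+\br)r^{-1}=(1-u^2)\br^{-1},\]
and in the same way $r_{cb}=(u-u^{-1})\br^{-1}$. As $bc=cb$, we get $(1+u^{-1})(1-u^2)=0$. If $bc\neq1$, then $1-u^2$ is invertible. This forces $u=-1$ and so $1-u^2=0$, a contradiction.
\end{proof}

\begin{lemma}\label{even}
We have $\mu(a)^2\in Z(G)$ for all $a\in A^*$. Either $\br_x=r_x$ for all $x\in A\cup B$, or $V$ has a graded submodule with zero middle term.
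\end{lemma}
\begin{proof}
Let $\iota$ be the permutation of $\Omega$ which fixes $A$ and maps each $B^c$ to $B^{c^{-1}}$. By Lemma \ref{special} it maps each $A^b$ to $A^{b^{-1}}$. So $\iota$ inverts the permutations induced by $A$ and by $B$. Hence it inverts the one induced by $\mu(a)=\bb(a)^{-1}a\,\bb(a)^{-1}$. But $\iota$ also commutes with $\mu(a)$, which maps $B^c$ to $A^{c^{\mu(a)}}$. Therefore $z=\mu(a)^2$ is trivial on $\Omega$, and so it is central.

By \eqref{bmu} we have $m_a=1-q_ap_{\bb(a)}$, which equals $m_{a^{-1}}=m_a^{-1}$ by Lemma \ref{special}. So $z$ centralises $V_0$. If $[V,z]\neq0$, then $[V_-,z]\oplus0\oplus[V_+,z]$ is a graded submodule. If $[V,z]=0$ for every $a$, then \eqref{bmu} gives $\br_a=r_a$, and the same follows for $B$ by conjugation.
\end{proof}

Suppose first that $V_0=0$; this is Timmesfeld's case \cite{T2}. Fix $e\in A^*$ and identify $V_-$ with $V_+$ by $r_e$. Then $r$ is an isomorphism from $A$ onto an additive group $J\subseteq\End(V_+)$ containing $1$, and $\br_a=-r_a$. By \eqref{bmu} and \eqref{conj}, the $r$-entry of $\bb(c)^{\mu(a)}$ is $-r_ar_c^{-1}r_a$ for $a,c\in A^*$. Taking $a=e$, we see that $J^\#$ is closed under inversion and that $\mu(e)$ induces $\tau:j\mapsto-j^{-1}$. Taking $a$ arbitrary, we see that $J$ is a Jordan algebra. This proves Main Theorem 1 in this case.

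\medskip
From now on we may assume that $\br_x=r_x$ for all $x$, and we write $A$ and $B$ additively. For $x,y\in A\cup B$ put $d_{xy}=d(x,y)=p_xq_y$. This is biadditive, it is symmetric on $A$ and on $B$, and $d_{xx}=2r_x$. For $a\in A^\#$ put
\[\hat a=-\bb(a)=(-r_a^{-1}p_a,\ -q_ar_a^{-1},\ r_a^{-1})\in B,\]
and let $Q_a:B\to A$ be conjugation by $\mu(a)$. Put $Q_0=0$, and make the same definitions for $B$. By Lemma \ref{even} we have $Q_{-a}=Q_a$.

Let $a\in A$ and $b\in B$. The equation $d_{b\hat a}=d_{\hat ab}$ says that
\begin{equation}\label{swap}
r_ad_{ba}=d_{ab}r_a .
\end{equation}
This removes the inverses from \eqref{conj}, which becomes
\begin{equation}\label{Q}
Q_ab=(r_ap_b-d_{ab}p_a,\ \ q_br_a-q_ad_{ba},\ \ r_ar_br_a).
\end{equation}
Hence, for $x\in A\cup B$,
\begin{equation}\label{dQ}
d(Q_ab,x)=r_ad_{bx}-d_{ab}d_{ax},\qquad d(x,Q_ab)=d_{xb}r_a-d_{xa}d_{ba}.
\end{equation}
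These three formulas are trivially true for $a=0$. Finally, for $a\ne0$,
\begin{equation}\label{fund}
Q_{Q_ab}=Q_aQ_bQ_a,\qquad Q_a\hat a=a,\qquad Q_{\hat a}=Q_a^{-1}.
\end{equation}
The first equation holds because $\mu(b^{\mu(a)})=\mu(b)^{\mu(a)}$ and $\mu(a)^2$ is central. The second follows from \eqref{Q}, and the third from the first two.

\begin{prop}\label{key}
For $a,c\in A$ and $b\in B^\#$ we have $Q_{a,c}\,b=Q_{a,\hat b}\,Q_bc$.
\end{prop}
\begin{proof}
An element of $A$ is determined by its entries $p$ and $r$. Indeed, if two elements agree in both, their difference has $r=0$ by \eqref{product}. We compare these entries for
\[z=Q_{a,c}\,b\quad\text{and}\quad z'=Q_{a,\hat b}\,y,\qquad\text{where }y=Q_bc .\]

\emph{The entry $p$.} Polarising \eqref{Q} gives
\begin{equation}\label{pz}
p_z=d_{ac}p_b-d_{ab}p_c-d_{cb}p_a,\qquad q_z=q_bd_{ac}-q_ad_{bc}-q_cd_{ba}.
\end{equation}
In the same way $p_{z'}=d_{a\hat b}p_y-d_{ay}p_{\hat b}-d_{\hat by}p_a$. By \eqref{swap}--\eqref{dQ},
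\begin{align*}
d_{a\hat b}\,p_y&=-d_{ab}r_b^{-1}(r_bp_c-d_{bc}p_b)=-d_{ab}p_c+d_{ab}d_{cb}r_b^{-1}p_b,\\
-d_{ay}\,p_{\hat b}&=(d_{ac}r_b-d_{ab}d_{cb})r_b^{-1}p_b,\\
d_{\hat by}&=-r_b^{-1}(d_{bc}r_b-2r_bd_{cb})=d_{cb}.
\end{align*}
So $p_{z'}=p_z$.

\emph{The entry $r$.} (This step is needed only if $p$ is not injective on $A$.) By \eqref{pz},
\begin{align*}
d_{bz}&=2r_bd_{ac}-d_{ba}d_{bc}-d_{bc}d_{ba},\\
d_{az}&=d_{ab}d_{ac}-d_{ac}d_{ba}-2r_ad_{bc}=-r_ad_{bc}-d_{cb}r_a.
\end{align*}
In the last step we equated the two expressions \eqref{dQ} for $d(Q_ab,c)=d(c,Q_ab)$. Now \eqref{dQ} and \eqref{swap} give
\[d(Q_ab,z)=2r_ar_bd_{ac}-r_ad_{bc}d_{ba}+d_{ab}d_{cb}r_a=r_ar_bd_{ac}+d_{ac}r_br_a .\]
Here the second equality is \eqref{swap} for $a$ and $y$, which reads
\[r_a(r_bd_{ac}-d_{bc}d_{ba})=(d_{ac}r_b-d_{ab}d_{cb})r_a .\]
The same formula holds with $a$ and $c$ exchanged. The $r$-entry of $Q_{a+c}b=Q_ab+z+Q_cb$ is $(r_a+d_{ac}+r_c)r_b(r_a+d_{ac}+r_c)$. Expanding it with \eqref{product} and cancelling, we obtain
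\begin{equation}\label{rz}
r_z=r_ar_br_c+r_cr_br_a+d_{ac}r_bd_{ac}-d(Q_ab,Q_cb).
\end{equation}
Apply \eqref{rz} with $y,\hat b$ in place of $b,c$; it is trivially valid also when $y=0$. We have $r_y=r_br_cr_b$, $Q_{\hat b}y=c$ and $d_{a\hat b}=-d_{ab}r_b^{-1}=-r_b^{-1}d_{ba}$. So
\[r_{z'}=r_ar_br_c+r_cr_br_a+d_{ab}r_cd_{ba}-d(Q_ay,c).\]
Using \eqref{dQ} twice on each of the last terms, we find
\begin{align*}
d(Q_ab,Q_cb)&=r_a(2r_br_c-d_{bc}^2)-d_{ab}(r_cd_{ba}-d_{cb}d_{ac}),\\
d(Q_ay,c)&=r_a(2r_br_c-d_{bc}^2)-(d_{ac}r_b-d_{ab}d_{cb})d_{ac}.
\end{align*}
Hence $r_z=r_{z'}$.
\end{proof}

\begin{proof}[Proof of Main Theorem 1]
The right side in Proposition \ref{key} is additive in $c$, so the symmetric map $(a,c)\mapsto Q_{a,c}$ is biadditive. Together with $Q_{-a}=Q_a$ this gives $Q_{na}=n^2Q_a$ for $n\in\ZZ$. If $na\neq0$ for some $a$, then multiplication by $n^2$ is the bijection $Q_{na}Q_a^{-1}$ of $A$. So $A$ is a vector space over a prime field, and $Q$ is quadratic.

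Exchange $A$ and $B$ in Proposition \ref{key} and use \eqref{fund}. For $a\in A^\#$ and $b,c\in B$ we get
\begin{equation}\label{JP1}
Q_aQ_{b,c}\,a=Q_aQ_{c,\hat a}Q_ab=Q_{a,Q_ac}\,b .
\end{equation}
Fix $e\in A^\#$ and put $U_a=Q_aQ_{\hat e}$. By \eqref{fund} and \eqref{JP1}, applied to $Q_{\hat e}b$ and $Q_{\hat e}c$ for $b,c\in A$, the identities \eqref{QJ} hold with base point $e$. By Theorem \ref{weak}, $(A,U,e)$ is a quadratic Jordan division algebra. Finally, $\mu(e)$ induces $a\tau=-Q_e\hat a=-U_a^{-1}a=-a^{-1}$.
\end{proof}

\chapter{Cubic rank one groups with non-trivial kernel}\label{kernel}

For the rest of the paper $V$ is a cubic module with $A_0\ne1$, and $A$ is again written multiplicatively. Fix $e\in A_0^*$. By Lemma \ref{grading}(b), $\oV=V_-\oplus V_0\oplus V_+$ is graded, and all matrices refer to $\oV$. The elements of $A_0$ have $p=q=0$. We identify $V_-$ and $V_+$ with a single group $W$ by means of $r_e$. Put $\mu=\mu(e)^{-1}$, $a\tau=\bb(a)^\mu$ and $h(c)=\mu\,\mu(c)$. By \eqref{bmu},
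\begin{equation}\label{muh}
(v_-,v_0,v_+)\mu=(v_+,v_0,-v_-),\qquad h(c)=\mathrm{diag}(-\br_c^{-1},\,m_c,\,r_c).
\end{equation}

We record the actions on $V_-$ and $V_+$ together, so that an involution is present from the start. Let $E=\End(W)^{\mathrm{op}}\times\End(W)$, with the involution $(\lambda_1,\lambda_2)^*=(\lambda_2,\lambda_1)$, and put $T(\lambda)=\lambda+\lambda^*$. The group $\Hom(W,V_0)\times\Hom(V_0,W)$ is a right $E$-module with an $E$-valued skew-hermitian form $f$:
\[(p,q)(\lambda_1,\lambda_2)=(\lambda_1p,\ q\lambda_2),\qquad f\big((p,q),(p',q')\big)=(-p'q,\ pq').\]
Thus $f(x\lambda,y\kappa)=\lambda^*f(x,y)\kappa$ and $f(x,y)^*=-f(y,x)$. For $a\in A$ put
\[x_a=(p_a,q_a),\qquad\varrho(a)=(-\br_a,r_a)\in E,\]
and let $X=\{x_a\mid a\in A\}$. The element $a$ is determined by $x_a$ and $\varrho(a)$.

\begin{lemma}\label{rules}
Let $a,c\in A$.
\begin{enumerate}
\item $x_{ac}=x_a+x_c$, $\ \varrho(ac)=\varrho(a)+\varrho(c)+f(x_a,x_c)$ and $f(x_a,x_a)=\varrho(a)-\varrho(a)^*$.
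\item If $a\neq1$, then $\varrho(a)$ is a unit, $x_{a\tau}=x_a(\varrho(a)^*)^{-1}$ and $\varrho(a\tau)=-\varrho(a)^{-1}$.
\item If $c\ne1$, then $\varrho(a^{h(c)})=\varrho(c)^*\varrho(a)\varrho(c)$. If also $x_c=0$, then $x_{a^{h(c)}}=x_a\varrho(c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) restates \eqref{product}. For $a=(p,q,r)$, equations \eqref{bmu} and \eqref{conj} give $a\tau=(r^{-1}p,-q\br^{-1},-r^{-1})$. Then $\br_{a\tau}=-\br^{-1}$ by \eqref{product}, and (b) follows. Part (c) follows from \eqref{muh}, since $m_c=1$ if $x_c=0$.
\end{proof}

Put $J=\varrho(A_0)$, and let $R$ be the subring of $E$ generated by $J$. By (a), $J$ is an additive group of symmetric elements, $1=\varrho(e)\in J$, and $\varrho(aA_0)=\varrho(a)+J$. By (b) it follows that
\begin{equation}\label{aniso}
\varrho(a)\in J\iff a\in A_0 .
\end{equation}
Each $h(c)$ normalises $A$, and hence $A_0$. So (c) gives
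\begin{equation}\label{norm}
s^*Js=J\qquad\text{for all }s\in\varrho(A^*).
\end{equation}
In particular $j^{-1}=j^{-1}jj^{-1}\in J$ for $j\in J^\#$, and $J$ is a special quadratic Jordan division algebra. By (b) and \eqref{aniso}, $\tau$ permutes $A_0^*$ and induces $j\mapsto-j^{-1}$ on $J^\#$. Thus $\bb(A_0^*)=B_0^*$, and $G_0$ is a rank one group with Moufang set $\MM(J)$. It contains $h(c)$ for all $c\in A_0^*$.

For $j=\varrho(c)\in J^\#$ write $a^j=a^{h(c)}$, and put $a^0=1$. Then
\begin{equation}\label{Jaction}
x_{a^j}=x_aj,\qquad\varrho(a^j)=j\varrho(a)j .
\end{equation}
In particular $X$ is an $R$-module.

\begin{lemma}\label{traces}
Let $i,j\in J$, $s\in\varrho(A)$ and $x,y\in X$. Then $T(ijs)$ and $T(f(x,y))=f(x,y)-f(y,x)$ lie in $J$.
\end{lemma}
\begin{proof}
Since $s+i\in\varrho(A)$, equation \eqref{norm} shows that $J$ contains
\[(s+i)^*j(s+i)-s^*js-iji=T(ijs).\]
Next, $ac=ca[a,c]$ with $[a,c]\in A_0$ by \eqref{derived}. So $f(x_a,x_c)-f(x_c,x_a)=\varrho([a,c])\in J$.
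\end{proof}

\chapter{Cubic rank one groups with hermitian quadratic kernel}

In this chapter $J$ is not commutative. For $s=\varrho(a)$ and $\lambda,\kappa\in E$, Lemma \ref{rules}(a) gives the identity
\begin{equation}\label{sum}
(\lambda+\kappa)^*s(\lambda+\kappa)=\lambda^*s\lambda+\kappa^*s\kappa+f(x_a\lambda,x_a\kappa)+T(\kappa^*s\lambda).
\end{equation}

\begin{lemma}\label{centre}
$Z(A)=A_0$. In particular $A$ is not abelian, and $x_a=0$ only for $a\in A_0$.
\end{lemma}
\begin{proof}
Elements with $x_a=0$ are central in $A$. By \eqref{derived} it therefore suffices to show that $Z=Z(A)/A_0$ is trivial.

Let $a\in A$, $s=\varrho(a)$ and $i,j\in J^\#$. We have $T(jsi)=T(ji^{-1}\cdot isi)\in J$ by Lemma \ref{traces}. So \eqref{Jaction} and \eqref{sum} give $a^{i+j}\in a^ia^jA_0$. Also $a^{iji}=((a^i)^j)^i$. Thus the maps $z\mapsto z^j$ define a unital Jordan homomorphism $J\to\End(Z)$. We show that they commute with each other. As $J$ is not commutative, this forces $Z=1$.

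Let $h\in G_0$ normalise $A$, and let $v\in[V,A]$. Since $[V,G_0]=[V,A_0]+[V,B_0]$, we can write $[v,h]=v_1+v_2$ with $v_1\in C_V(A)$ and $v_2\in C_V(B)$. Now $e$ centralises $v_1$ and $[v,h]\in[V,A]$. So $v_2$ is centralised by $\langle e,B\rangle=G$, and $[v,h]\in C_V(A)$. Applying this to $h^{-1}$, we get
\[F(a,c^h)=(a-1)h^{-1}(c-1)h=F(a,c)h\qquad(a,c\in A).\]
For $z\in Z(A)$ we have $F(z,c)=F(c,z)$, so also $F(z^h,c)=F(z,c)h$. If $h'$ is a second such element, we can evaluate $F(z^h,c^{h'})$ in two orders. This gives $F(z,c)hh'=F(z,c)h'h$, that is, $F(z^{hh'},c)=F(z^{h'h},c)$ for all $c$. Hence $z^{hh'}\in z^{h'h}A_0$.
\end{proof}

\begin{lemma}\label{conductor}
$\varrho(A)\subseteq R$, and hence $f(X,X)\subseteq R$.
\end{lemma}
\begin{proof}
Let $s\in\varrho(A)$ and $i,j\in J$. By Lemma \ref{traces},
\[ijs-sji=T(ijs)-T(s)ji\in R .\]
The case $i=1$ shows that $\lambda s-s\lambda\in R$ for $\lambda\in J$, and so for all $\lambda\in R$. Therefore the left ideal $C=\{\lambda\in R\mid\lambda\varrho(A)\subseteq R\}$ is two-sided. Moreover
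\[(ij-ji)s=(ijs-sji)+(sji-jis)\in R,\]
so $R/C$ is commutative. Since $J$ is not commutative, $C=R$.
\end{proof}

\begin{prop}\label{skew}
$R$ is a skew field and $(R,J,*)$ is an involutory set. The map $\pi_0(x_a)=\varrho(a)+J$ is an anisotropic pseudo-quadratic form on $X$ with skew-hermitian form $f$.
\end{prop}
\begin{proof}
As $A$ is not abelian, there are $x,y\in X$ with $g=f(x,y)-f(y,x)\in J^\#$. For $\lambda\in R$ we have
\[g\lambda=f(x,y\lambda)-f(y,x\lambda),\]
and $g$ is a unit of $R$. So $R$ acts faithfully on $X$, and $T(R)=T(gR)\subseteq J$ by Lemma \ref{traces}.

We claim that for all $\lambda\in R$ and $a\in A$ there is an $a'\in A$ with
\begin{equation}\label{scalar}
x_{a'}=x_a\lambda,\qquad\varrho(a')=\lambda^*\varrho(a)\lambda .
\end{equation}
The set of those $\lambda$ for which this holds for all $a$ contains $J$ by \eqref{Jaction}, and is closed under products. It is closed under sums by \eqref{sum}, because $T(R)\subseteq J$ allows us to correct by an element of $A_0$. So this set is $R$.

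Let $\lambda\ne0$, and choose $a$ with $x_a\lambda\ne0$. Then $a'\neq1$, so $\lambda^*\varrho(a)\lambda$ has the inverse $-\varrho(a'\tau)\in R$. Thus every non-zero element of $R$ has a left inverse, and $R$ is a skew field.

For $a\in A_0$, equation \eqref{scalar} and Lemma \ref{centre} give $\lambda^*J\lambda\subseteq J$. The map $\pi_0$ is well defined by Lemma \ref{centre}. It is pseudo-quadratic by \eqref{scalar} and Lemma \ref{rules}(a), and anisotropic by \eqref{aniso}.
\end{proof}

\begin{proof}[Proof of Main Theorem 2]
Let $K=R$, and let $\pi$ be the form of Witt index $1$ on $M=K\oplus X\oplus K$ obtained from $\pi_0$. The second factor of $E$ makes $W$ a right $K$-space. Writing $x=(p_x,q_x)$, we have for $w\in W$
\[wr_a=w\varrho(a),\qquad wp_xq_y=wf(x,y),\qquad wp_{x\lambda}=w\lambda^*p_x .\]
Define $\varphi_w:M\to\oV$ by $\varphi_w(\xi,x,\eta)=(w\eta^*,\,wp_x,\,w\xi^*)$. For $a\in A$ with $v=x_a$ and $t=\varrho(a)$ we get
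\begin{align*}
\varphi_w(\xi,x,\eta)\,a&=\big(w\eta^*,\ wp_{x+v\eta},\ w(\xi^*+f(x,v)+\eta^*t)\big)\\
&=\varphi_w\big((\xi,x,\eta)\alpha_{(v,t)}\big).
\end{align*}
Every pair $(v,t)$ with $t\in\pi_0(v)$ occurs in this way. By \eqref{muh}, $\varphi_w$ also intertwines $\nu$ with $\mu$.

Let $(w_i)$ be a $K$-basis of $W$. We show that the sum of the maps $\varphi_{w_i}$ is a bijection from $\bigoplus_iM$ to $\oV$. This is clear for the components $V_\pm$. By Lemma \ref{grading}(b), $V_0$ is the sum of the groups $Wp_y$, and the maps $q_y$ have no common kernel $(y\in X)$. The first fact gives surjectivity. If $\sum w_ip_{x_i}=0$, then $\sum w_if(x_i,y)=0$ for all $y\in X$. So $f(x_i,y)=0$, which means $p_{x_i}q_y=0=p_yq_{x_i}$. The two facts now give $x_i=0$.

Thus $\oV$ is a direct sum of copies of $M$, on each of which $G=\langle A,A^\mu\rangle$ acts as $\SU(\pi)$. The kernel is central by Proposition \ref{gauss}.
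\end{proof}

\begin{remark}\label{example}
The kernel can be non-trivial even if $V$ is faithful. Let $K=D_1\otimes D_2$ be a biquaternion division algebra of characteristic $2$, with the product of the standard involutions, and let $K_0=\{\lambda+\lambda^*\mid\lambda\in K\}\subseteq D_1+D_2$. Choose non-central symmetric elements $j_i\in D_i$, and $\omega$ with $\omega+\omega^*=1$. Then $j_1,j_2\in K_0$, but $j=j_1j_2\notin K_0$. The form
\[\pi_0(\lambda_1,\lambda_2,\lambda_3)=\lambda_1^*\omega\lambda_1+\lambda_2^*j\lambda_2+\lambda_2^*\lambda_3+K_0\]
on $K^3$ is anisotropic on $L=K^2\times0$. The maps $\alpha_{(v,t)}$ and $\alpha_{(v,t)}^\nu$ with $v\in L$ generate a rank one group $G$. It acts faithfully and cubically on $V=K\oplus K^3\oplus K$, and $J\supseteq K_0$ is not commutative. Take $e=\alpha_{(0,1)}$ and $u=(0,1,0)$. By \eqref{bmu}, the element
\[h(\alpha_{(0,j_1)})\,h(\alpha_{(0,j_2)})\,h(\alpha_{(u,j)})^{-1}\]
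is trivial on both outer summands and acts on $K^3$ as $y\mapsto y+uj^{-1}f(u,y)$. It is an involution which centralises $[V,G]=K\oplus L\oplus K$. So it is central in $G$, whereas a group $\SU(\pi)$ in characteristic $2$ has no central involution.
\end{remark}

\chapter{Cubic rank one groups with commutative quadratic kernel}

In this chapter $J$ is commutative of characteristic different from $2$ and $3$. Put $\sigma(x)=\frac12f(x,x)$, so that $\sigma(x)^*=-\sigma(x)$. By Lemmas \ref{rules}(a) and \ref{traces},
\[\varrho(a)=\sigma(x_a)+t\qquad\text{with }t=\tfrac12T(\varrho(a))\in J .\]
The map $a\mapsto(x_a,t)$ is a bijection from $A$ to $X\times J$, and we use it as an identification. By \eqref{aniso}, $A_0=0\times J$, so $X\ne0$ by \eqref{derived}. For $x\ne0$ the element $\sigma(x)\in\varrho(A^*)$ is a unit which does not lie in $J$.

\begin{lemma}\label{field}
$J$ is a field which centralises $f(X,X)$, and $\sigma(x)^2\in J$ for all $x\in X$.
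\end{lemma}
\begin{proof}
Fix $x\in X^\#$ and put $s=\sigma(x)$. Let $i,j\in J$ and $\lambda=ij-ji$. Then
\[\lambda^2=i(jij)+(jij)i-ij^2i-ji^2j\]
is a Jordan polynomial in $i$ and $j$. It vanishes in a commutative field, so $\lambda^2=0$. Hence $\sigma(x\lambda)\lambda=\lambda^*s\lambda^2=0$. If $x\lambda\neq0$, then $\sigma(x\lambda)$ is a unit and $\lambda=0$. If $x\lambda=0$, then $2s\lambda=f(x,x\lambda)=0$ and again $\lambda=0$. So $ij=\frac12(ij+ji)\in J$, and $J$ is a field.

By \eqref{norm}, $s^2=-s^*s\in J$. For $j\in J$ put $\delta=js-sj=T(js)\in J$. Then $\delta s+s\delta=js^2-s^2j=0$, so $2\delta s=T(\delta s)\in J$. As $s\notin J$, we get $\delta=0$. Thus $J$ centralises $\sigma(X)$, and hence all elements $f(x,y)+f(y,x)$. It also centralises $f(x,y)-f(y,x)\in J$.
\end{proof}

So $X$ is a vector space over $J$, and $f$ is bilinear. Split $f$ into its symmetric and alternating parts:
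\[f(x,y)=\sigma(x,y)+\langle x,y\rangle .\]
Here $\sigma(x,y)=\sigma(x+y)-\sigma(x)-\sigma(y)$, and $\langle x,y\rangle\in J$ by Lemma \ref{traces}. Define
\[\{x,y,z\}=x\sigma(y,z)+y\sigma(x,z)+z\sigma(x,y).\]
This product is symmetric and trilinear. For $x\ne0$ and $s=\sigma(x)$, Lemma \ref{rules}(b) applied to $(x,0)$ gives $xs^{-1}\in X$. Since $s^2\in J$, also $xs\in X$. The product is the full polarisation of the cubic map $x\mapsto x\sigma(x)$, so it takes its values in $X$. We have $\{x,x,x\}=6xs$.

\begin{proof}[Proof of Main Theorem 3]
Let $x\in X$ and $s=\sigma(x)$. From $s^*=-s$ and Lemma \ref{field} we get
\begin{equation}\label{derivative}
2\langle w,xs\rangle=f(w,x)s+sf(x,w)=\sigma(w,x)s+s\sigma(w,x).
\end{equation}
Consider the symmetric $4$-linear map
\[S(w,x,y,z)=\tfrac12\sum\big(\sigma(w,x)\sigma(y,z)+\sigma(y,z)\sigma(w,x)\big),\]
where the sum runs over the three ways to split the arguments into two pairs. By \eqref{derivative}, $S(w,x,x,x)=\langle w,\{x,x,x\}\rangle$. As $6$ is invertible, polarisation shows that $\langle w,\{x,y,z\}\rangle$ equals $S(w,x,y,z)$, and so is symmetric. Moreover $N(x)=12s^2$, which is non-zero for $x\ne0$.

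Next we have $\sigma(x,xs)=0$ and $\sigma(xs,y)=\langle y,xs\rangle-sf(x,y)$. Therefore
\[\{x,xs,y\}=x\langle y,xs\rangle-xs\big(f(x,y)-\sigma(x,y)\big)=x\langle y,xs\rangle+xs\langle y,x\rangle .\]
Multiplying by $6$ gives \eqref{FTS}. So $\F=X$ is an anisotropic Freudenthal triple system over $J$.

It remains to check \eqref{FTSgroup}. By Lemma \ref{rules}(a), the product $(x,t)(y,u)$ has the $\varrho$-value
\[\sigma(x)+t+\sigma(y)+u+f(x,y)=\sigma(x+y)+t+u+\langle x,y\rangle,\]
which is the required group law. For $a=(x,t)\neq1$ we have $\varrho(a)=t+s$ and $\varrho(a)^*=t-s$. So Lemma \ref{rules}(b) gives
\[x_{a\tau}=\frac{xt+xs}{t^2-s^2},\qquad\varrho(a\tau)=\frac{s-t}{t^2-s^2}.\]
The symmetric part of $\varrho(a\tau)$ is $-t/(t^2-s^2)$. Substituting $6xs=\{x,x,x\}$ and $12s^2=N(x)$, we obtain the formula for $\tau$ in \eqref{FTSgroup}.
\end{proof}

\backmatter
\end{document}
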